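\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diverg}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\Sch}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Global effective mass theorems]{Global-in-time effective mass theorems for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

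\begin{abstract}
We study nonlinear Schr\"odinger equations with a periodic potential in the limit of vanishing lattice spacing $\e$. The known nonlinear effective mass theorems hold on bounded time intervals. We show that if the solution of the homogenized equation scatters, then, in the interaction picture, it describes the exact dynamics up to $\cO(\e)$ uniformly for all times. This is proved for the three-dimensional Gross--Pitaevskii equation with either sign of the interaction and any bounded periodic potential, and for repulsive interactions in all dimensions $d\ge3$. The data need not be well prepared and the mass tensor need not be definite. As a consequence we find the exact time scale on which the classical effective mass formula is valid.
\end{abstract}

\maketitle

\section{Introduction}

The mean-field dynamics of a \emph{Bose--Einstein condensate} in an \emph{optical lattice} is described by a Gross--Pitaevskii equation with a periodic potential. For a condensate extending over many lattice cells, the scaling of Sparber \cite{Sp} leads to the nonlinear Schr\"odinger equation (NLS)
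\begin{equation}\label{nls}
i\partial_t\psi=H^\e\psi+U(x)\psi+\kappa|\psi|^{2\sigma}\psi,\qquad \psi|_{t=0}=\psi_I,
\end{equation}
where
\[
H^\e:=-\frac12\Delta+\frac1{\e^2}V_\Gamma\Big(\frac x\e\Big).
\]
Here $x\in\R^d$, $\sigma\in\N$, $\sigma\geq1$, $\kappa=\pm1$, and $0<\e\ll1$ is the lattice spacing. The fixed parameter $h$ of \cite{Sp} has been scaled to one. The real potential $V_\Gamma$ is periodic with respect to a lattice $\Gamma\simeq\mathbb Z^d$, and we give $\T=\R^d/\Gamma$ total measure one. The external potential $U$ is zero unless stated otherwise. The case of main physical interest is $d=3$, $\sigma=1$.

Let $E_n(k_0)$ be a simple \emph{Bloch eigenvalue} with normalized periodic eigenfunction $\chi$, see Section~\ref{sbloch}, and put
\[
\omega:=\nabla E_n(k_0),\qquad M^*:=D^2E_n(k_0),\qquad \kappa^*:=\kappa\int_\T|\chi|^{2\sigma+2}\,dy .
\]
To an envelope $u$ we associate the wave packet
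\[
(\cW^\e u)(x):=u(x)\chi(x/\e)e^{ik_0\cdot x/\e}.
\]
The \emph{effective mass formalism} predicts that the solution with $\psi_I\approx\cW^\e f_I$ is close to
\begin{equation}\label{v0}
v_0^\e(t,x):=f\Big(t,x-\frac{\omega t}\e\Big)\chi\Big(\frac x\e\Big)e^{ik_0\cdot x/\e}e^{-iE_n(k_0)t/\e^2},
\end{equation}
where $f$ solves the \emph{homogenized NLS}
\begin{equation}\label{eff}
i\partial_tf=Lf+\kappa^*|f|^{2\sigma}f,\qquad f|_{t=0}=f_I,\qquad L:=-\tfrac12\diverg(M^*\nabla).
\end{equation}

For linear equations, results of this type can be found in \cite{PoRi,AlPi,CFM}. In the nonlinear case, the main theorem of \cite{Sp} gives $\|\psi-v_0^\e\|_{L^2}=\cO(\e)$ on compact time intervals. It requires smooth potentials, $M^*>0$, and data that are \emph{well prepared} up to order $\lceil3d/2\rceil$. Well-prepared data are also used in the related regime studied in \cite{CaSp}. For the cubic equation with $U=0$, Dohnal and Rudolf \cite{DoRu}, building on \cite{BSTU}, obtained an $L^\infty$ estimate without preparation, for $V_\Gamma\in H^s(\T)$ with $s>2d-2$. All of these nonlinear results concern \emph{bounded} intervals of the time $t$ in \eqref{nls}.

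It is natural to ask whether \eqref{eff} also determines the behavior of $\psi$ as $t\to\pm\infty$. The usual route would be through dispersive estimates for $e^{-itH^\e}$. These are known for $d=1$, where they give scattering of small solutions for $\sigma\ge3$ \cite{CuVi}. For $d\ge2$ we know of no such estimate for general periodic potentials. Information on the $n$-th band near $k_0$ is not enough, since the data and the nonlinearity excite other bands, which may cross or be very flat.

Our main result makes no assumption on those bands. Throughout, $m$ is the smallest even integer larger than $d/2$, and $\|u\|_{H^s_\e}:=\|\jb{\e D}^su\|_{L^2}$ with $D=-i\nabla$.

\begin{theorem}\label{main}
Let $U=0$, $d\sigma\ge2$ and $V_\Gamma\in W^{m-2,\infty}(\T)$, so that $V_\Gamma$ is merely bounded if $d\le3$. Let $E_n(k_0)$ be simple and $\det M^*\ne0$. Suppose that
\begin{equation}\label{data}
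\psi_I(x)=\cW^\e f_I(x)+\e\,\eta^\e(x,x/\e)e^{ik_0\cdot x/\e},
\end{equation}
with $f_I\in\Sch(\R^d)$ and $\eta^\e$ bounded in $H^{2m}(\R^d\times\T)$. Assume that the solution of \eqref{eff} is global and satisfies
\begin{equation}\label{scat}
\int_\R\|f(t)\|_{L^\infty}^{2\sigma}\,dt<\infty .
\end{equation}
Then there are $\e_0,c,C>0$ such that, for $0<\e\le\e_0$, the estimate
\begin{equation}\label{est}
\big\|\psi(t)-e^{-itH^\e}\,\cW^\e\,e^{itL}f(t)\big\|_{H^1_\e}\le C\e
\end{equation}
holds in each of the following situations:
\begin{itemize}
\item[\textbf{(i)}] for $|t|\le c\,\e^{-2\sigma}$, without further assumptions;
\item[\textbf{(ii)}] for all $t\in\R$, if $d=3$, $\sigma=1$ and $\kappa=\pm1$;
\item[\textbf{(iii)}] for all $t\in\R$, if $d\ge3$ and $\kappa=1$;
\item[\textbf{(iv)}] for all $t\in\R$, if $d=1$, $\sigma\ge3$, $\kappa=\pm1$ and $V_\Gamma$ is smooth.
\end{itemize}
In \textup{(i)}, \textup{(ii)} and \textup{(iv)}, existence of the solution on the stated interval is part of the assertion. In \textup{(iii)}, which includes energy-supercritical equations, $\psi$ is any finite energy continuation \textup{(}Definition~\ref{weak}\textup{)} of the solution in \textup{(i)}.
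\end{theorem}

Condition \eqref{scat} says that $f$ \emph{scatters}, i.e.\ that $e^{itL}f(t)$ has limits $f_\pm$ in $\Sch$ as $t\to\pm\infty$. It holds for small $f_I$, whatever the signature of $M^*$. For $d=3$, $\sigma=1$ it holds for \emph{every} $f_I\in\Sch$ if $\kappa M^*>0$, see Remark~\ref{examples}. This covers repulsive condensates at a nondegenerate band minimum and attractive ones at a nondegenerate band maximum. By \eqref{est}, the wave function eventually stays within $\cO(\e)$ of the linear Bloch waves $e^{-itH^\e}\cW^\e f_\pm$.

The interaction picture in \eqref{est} cannot be dispensed with. If $D^3E_n(k_0)\ne0$ and $f_I\neq0$, we show that the classical formula \eqref{v0} is valid in $L^2$ \emph{precisely} for $|t|=o(1/\e)$ (Corollary~\ref{sharp}). Our method also covers external potentials with bounded gradient on bounded time intervals, for unprepared data and arbitrary $M^*$ (Theorem~\ref{ext}). For such potentials this confirms the guess in \cite{Sp} that no correctors are needed.

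\begin{remark}
One would like \eqref{est} to hold for all times whenever \eqref{scat} does. We do not prove this for $d=2$, for $(d,\sigma)=(1,2)$, for rough $V_\Gamma$ in $d=1$, or for attractive interactions with $(d-2)\sigma\ge2$. In these cases we only obtain (i). Harmonic traps, which are allowed in \cite{Sp}, are not treated here.
\end{remark}

The proof has two stages. Up to the time $c\,\e^{-2\sigma}$ we treat $x/\e$ as an independent variable, as in the singular systems of Joly, M\'etivier and Rauch \cite{JMR}. This controls the $L^\infty$ norm of the error without any loss in $\e$. As in \cite{GMS}, derivatives are measured with powers of the Hamiltonian. Our ansatz uses exact Bloch waves, as in \cite{BSTU,DoRu}, and the full dispersion relation, cf.\ \cite{CoLa}.

After that time the error may have become genuinely nonlinear. For $d\geq 3$ we then use only the conservation laws and the decay of the main wave, in a relative energy estimate of the kind used by Struwe \cite{St}. Testing a nonlinear solution against a linear wave whose supremum is integrable in time is an idea from the construction of the free channel in scattering theory \cite{Ta,So}. The two stages overlap for all $d\ge3$, with no room to spare when $d=3$, $\sigma=1$.

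Section~\ref{spre} contains the preliminaries. The asymptotic solution is constructed in Section~\ref{sexp}, and its stability is proved in Section~\ref{sstab}.

\section{Preliminaries}\label{spre}

We write $F(z):=|z|^{2\sigma}z$ and $\mu:=\|V_\Gamma\|_{L^\infty}+1$. The constants implied by $\lesssim$, $\simeq$ and $\cO$ are independent of $t$ and of $\e\in\,]0,1]$. The Fourier transform is unitary. We fix $\theta\in C_c^\infty(\{|\zeta|<2\};[0,1])$ with $\theta=1$ for $|\zeta|\le1$.

\subsection{Bloch's eigenvalue problem}\label{sbloch}
The Bloch eigenvalues $E_1(k)\le E_2(k)\le\dots$ are the eigenvalues of
\[
H_\Gamma(k):=\tfrac12(D_y+k)^2+V_\Gamma(y)\quad\text{on }L^2(\T).
\]
The following is assumed throughout.

\begin{assumption}
$V_\Gamma\in W^{m-2,\infty}(\T;\R)$, and $E_n(k_0)$ is simple.
\end{assumption}

Put $\|a\|_{s,k}:=\|\jb{D_y+k}^sa\|_{L^2(\T)}$. By Leibniz' rule, multiplication by $V_\Gamma$ is bounded in this norm for integers $0\le s\le m-2$, uniformly in $k\in\R^d$. Hence
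\[
\|(H_\Gamma(k)+\mu)a\|_{s,k}\lesssim\|a\|_{s+2,k}\lesssim\|(H_\Gamma(k)+\mu)a\|_{s,k}+\|a\|_{s,k}.
\]
The last term can be dropped, by interpolation and $\|a\|_{L^2}\le\|(H_\Gamma(k)+\mu)a\|_{L^2}$. Iterating, we get
\begin{equation}\label{equiv}
\|(H_\Gamma(k)+\mu)^{m/2}a\|_{L^2(\T)}\simeq\|a\|_{m,k},\quad\text{uniformly in }k\in\R^d .
\end{equation}
Let $\Gamma^*$ be the dual lattice. Since $2m>d$, we have, for $\gamma\in\Gamma^*$,
\[
\sum_{\gamma'\in\Gamma^*}\jb{\gamma'+k}^{-2m}\jb{\gamma-\gamma'+k'}^{-2m}\lesssim\jb{\gamma+k+k'}^{-2m}.
\]
The Cauchy--Schwarz inequality then gives, uniformly in $k,k'$,
\begin{equation}\label{cellalg}
\|aa'\|_{m,k+k'}\lesssim\|a\|_{m,k}\|a'\|_{m,k'} .
\end{equation}

By analytic perturbation theory \cite[Chapter VII]{Ka}, $E_n(k)$ is simple and smooth near $k_0$. It has a smooth normalized eigenfunction $\chi_n(\cdot,k)$ with $\chi_n(\cdot,k_0)=\chi$. Let $\mathbb Q(k)$ be the projector onto the orthogonal complement of $\chi_n(\cdot,k)$. By the elliptic regularity above, $\chi_n(\cdot,k)$ is smooth in $k$ with values in $H^m(\T)$. The operators $\mathbb Q(k)$ and $(H_\Gamma(k)-E_n(k))^{-1}\mathbb Q(k)$ are smooth in $k$ as bounded operators on $H^m(\T)$.

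Choose $r>0$ so that all this holds for $|k-k_0|\le4r$, and so that $|\gamma|>4r$ for $0\neq\gamma\in\Gamma^*$. Define
\begin{align*}
\rho(\zeta)&:=\theta\Big(\frac\zeta{2r}\Big)\Big(E_n(k_0+\zeta)-E_n(k_0)-\omega\cdot\zeta-\tfrac12\zeta\cdot M^*\zeta\Big),\\
R_\e(\xi)&:=\e^{-2}\rho(\e\xi),\qquad P_\e(\xi):=\tfrac12\xi\cdot M^*\xi+R_\e(\xi),
\end{align*}
and write $R=R_\e(D)$, $P=P_\e(D)=L+R$. Since $\rho$ vanishes to third order at $0$,
\begin{equation}\label{Rb}
|\partial^\alpha R_\e|\lesssim\e\jb\xi^3\ \text{ for all }\alpha,\qquad
|\partial^\alpha P_\e|\lesssim1\ \text{ for }|\alpha|\ge2,\qquad |P_\e|\lesssim|\xi|^2 .
\end{equation}
Moreover $\|D^2\rho\|_{L^\infty}=\cO(r)$ as $r\to0$. If $\det M^*\neq0$, we take $r$ so small that $\|D^2\rho\|_{L^\infty}\le\frac12\|(M^*)^{-1}\|^{-1}$.

\begin{lemma}\label{disp}
Let $\det M^*\ne0$ and $N\in\N$. Uniformly for $h$ in bounded subsets of $\Sch(\R^d)$,
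\[
\|e^{-itP}h\|_{W^{N,\infty}}+\|e^{-itL}h\|_{W^{N,\infty}}\lesssim\jb t^{-d/2}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $P$, $N=0$ and $|t|\ge1$. The map $\nabla P_\e$ is a uniformly bi-Lipschitz bijection of $\R^d$. Hence the phase $\varphi(\xi)=x\cdot\xi/t-P_\e(\xi)$ has exactly one critical point $\xi_*$, and $|\nabla\varphi|\simeq\ell:=|\xi-\xi_*|$. Its derivatives of order at least two are bounded.

In $\int e^{it\varphi}\hat h\,d\xi$, cut off smoothly the region $\ell\lesssim|t|^{-1/2}$, which contributes $\cO(|t|^{-d/2})$. In the rest, integrate by parts $d+1$ times with $(it|\nabla\varphi|^2)^{-1}\nabla\varphi\cdot\nabla$. The integrand becomes $\cO\big((|t|\min(\ell,\ell^2))^{-d-1}\big)$, and its integral over $\ell\ge|t|^{-1/2}$ is $\cO(|t|^{-d/2})$.
\end{proof}

\subsection{Two-scale profiles}
For $\Psi=\Psi(x,y)$ on $\R^d\times\T$, let $\hat\Psi(\xi)$ be its Fourier transform in $x$.

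\begin{definition}
The space $X=X_\e$ is defined by the norm
\[
\|\Psi\|_X^2:=\int_{\R^d}\jb\xi^{2m}\|\hat\Psi(\xi)\|^2_{m,\e\xi}\,d\xi
\simeq\sum_{|\alpha|,|\beta|\le m}\|\partial_x^\alpha Z^\beta\Psi\|^2_{L^2(\R^d\times\T)},
\]
where $Z:=\nabla_y+\e\nabla_x$. We denote by $\|\Phi\|_*$ the operator norm of multiplication by $\Phi$ on $X$.
\end{definition}

Both norms are invariant under complex conjugation and under translations in $x$. For $b\in C_c^\infty(\R^d;H^m(\T))$ and $u=u(x)$, we define the profile $b(\e D)u$ as the one with Fourier transform $b(\e\xi)\hat u(\xi)$.

\begin{lemma}\label{X}
Let $a\in H^m(\T)$, $b\in C_c^\infty(\R^d;H^m(\T))$ and $u=u(x)$.
\begin{itemize}
\item[\textbf{(a)}] $\|\Psi\|_{L^\infty}+\|\Psi\|_*+\|\Psi(\cdot,\cdot/\e)\|_{H^m_\e}\lesssim\|\Psi\|_X$.
\item[\textbf{(b)}] $\|au\|_X\lesssim\|a\|_{H^m}\|u\|_{H^{2m}}$ and $\|au\|_{L^\infty}+\|au\|_*\lesssim\|a\|_{H^m}\|u\|_{W^{2m,\infty}}$.
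\item[\textbf{(c)}] The bounds in \textup{(b)} hold for $b(\e D)u$ in place of $au$, with $\|a\|_{H^m}$ replaced by a constant depending on $b$. Moreover
\[
\|b(\e D)u-b(0)u\|_X\lesssim\e\|u\|_{H^{2m+1}} .
\]
If all derivatives of positive order of $U=U(x)$ are bounded, then the commutator satisfies $\|[b(\e D),U]u\|_X\lesssim\e\|u\|_{H^{2m}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\hat\Psi(\xi,\gamma)$ be the full Fourier transform. By Cauchy--Schwarz its $L^1$ norm is $\lesssim\|\Psi\|_X$, so $\Psi$ is bounded and continuous. By \eqref{cellalg}, the function $\xi\mapsto\|\widehat{\Psi\Psi'}(\xi)\|_{m,\e\xi}$ is dominated by the convolution of the corresponding functions for $\Psi$ and $\Psi'$. Since $L^2(\jb\xi^{2m}d\xi)$ is a convolution algebra, $\|\Psi\|_*\lesssim\|\Psi\|_X$.

The Fourier transform of $\Psi(x,x/\e)$ at $\xi'$ is $\sum_\gamma\hat\Psi(\xi'-\gamma/\e,\gamma)$. For $\xi=\xi'-\gamma/\e$ we have $\e\xi'=\gamma+\e\xi$. The last bound thus follows from Cauchy--Schwarz and $\sum_\gamma\jb{\xi'-\gamma/\e}^{-2m}\lesssim1$.

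(b) The first bound follows from $\jb{\gamma+\e\xi}\lesssim\jb\gamma\jb\xi$. Next, $\|a\|_*\lesssim\|a\|_{H^m}$ by \eqref{cellalg}, and $\|u\|_*\lesssim\|u\|_{W^{2m,\infty}}$ by Leibniz' rule. Also $H^m(\T)\subset L^\infty(\T)$.

(c) We have
\[
b(\e D)u=\int\check b(z,y)\,u(x-\e z)\,dz,
\]
where $\check b\in\Sch(\R^d;H^m(\T))$ and $\int\check b\,dz=b(0)$. Apply (b) under the integral to $u(x-\e z)$, to $u(x-\e z)-u(x)$, and to $(U(x-\e z)-U(x))u(x-\e z)$.
\end{proof}

Since $F$ is a polynomial in $z$ and $\bar z$, we also have
\begin{equation}\label{Fdiff}
\|F(\Phi+W)-F(\Phi)\|_X\lesssim(\|\Phi\|_*+\|W\|_*)^{2\sigma}\|W\|_X .
\end{equation}
The class of data we use is slightly larger than the one in Theorem~\ref{main}.

\begin{assumption}[Initial data]\label{assd}
$\psi_I$ has the form \eqref{data}, with $f_I\in\Sch(\R^d)$ and $\|\eta^\e\|_X\lesssim1$.
\end{assumption}

In particular $\eta^\e=0$ is allowed, and no relation between $\eta^\e$ and $f_I$ is imposed.

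\subsection{Smooth solutions of the homogenized NLS}
Equation \eqref{eff} has a unique maximal solution, continuous in $t$ with values in $\Sch$, and its $L^2$ norm is conserved.

\begin{assumption}[Scattering]\label{asss}
$U=0$, $d\sigma\ge2$, $\det M^*\ne0$, and $f$ is global and satisfies \eqref{scat}.
\end{assumption}

\begin{lemma}\label{lemf}
Let Assumption~\ref{asss} hold, and put $g(t):=e^{itL}f(t)$. Then $g(t)$ and $\jb t^{d\sigma}e^{itL}F(f(t))$ are bounded in $\Sch$. Moreover, there are $f_\pm\in\Sch$ such that, for every $N$,
\begin{equation}\label{tail}
\|g(t)-f_\pm\|_{H^N}\lesssim\jb t^{1-d\sigma}\quad\text{for }\pm t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We use the classical vector field method, cf.\ \cite[Chapter 7]{Caz}. For $t\neq0$ put $\phi(x):=x\cdot(M^*)^{-1}x/(2t)$. Then
\[
J:=e^{-itL}xe^{itL}=x+itM^*\nabla=e^{i\phi}(itM^*\nabla)e^{-i\phi}.
\]
The Gagliardo--Nirenberg inequality gives
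\begin{equation}\label{moser}
\|\nabla^NF(u)\|_{L^2}\lesssim\|u\|_{L^\infty}^{2\sigma}\|\nabla^Nu\|_{L^2}.
\end{equation}
Since $F(e^{-i\phi}u)=e^{-i\phi}F(u)$, the same holds with $J$ in place of $\nabla$. Set
\[
\|h\|_{\Sigma^N}:=\sum_{|\alpha|\le N}\big(\|\partial^\alpha h\|_{L^2}+\|x^\alpha h\|_{L^2}\big).
\]
These norms generate the topology of $\Sch$, and we have shown that
\begin{equation}\label{Sig}
\|e^{itL}F(f)\|_{\Sigma^N}\lesssim\|f\|_{L^\infty}^{2\sigma}\|g\|_{\Sigma^N}.
\end{equation}
As $i\partial_tg=\kappa^*e^{itL}F(f)$, Gronwall's lemma and \eqref{scat} show that $g$ is bounded in $\Sch$. Lemma~\ref{disp} gives $\|f\|_{L^\infty}\lesssim\jb t^{-d/2}$, and the remaining claims follow from \eqref{Sig}.
\end{proof}

\begin{remark}\label{examples}
For $N$ large, $\|f\|_{L^\infty}\lesssim\jb t^{-d/2}\|g\|_{\Sigma^N}$. Hence \eqref{Sig} and a continuity argument give \eqref{scat} whenever $\|f_I\|_{\Sigma^N}$ is small.

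If $d=3$, $\sigma=1$ and $\kappa M^*>0$, a linear change of variables, and possibly complex conjugation, turn \eqref{eff} into the standard defocusing cubic NLS. All its $H^1$ solutions are global and have finite Strichartz norms \cite{GiVe,KeTa}. Thus $f\in L^2(\R;W^{1,6})\subset L^2(\R;L^\infty)$, which is \eqref{scat}.
\end{remark}

\section{Multiple scales expansion}\label{sexp}

\subsection{The equation for the profile}
In this subsection and the next, $U$ may be any smooth real function whose derivatives of positive order are bounded. Define
\[
(\cT_t\Psi)(x):=\Psi\Big(x-\frac{\omega t}\e,\frac x\e\Big)e^{ik_0\cdot x/\e}e^{-iE_n(k_0)t/\e^2}.
\]
Then $\cW^\e u=\cT_0(\chi u)$ and $v_0^\e=\cT_t(\chi f)$. By Lemma~\ref{X}(a),
\begin{equation}\label{trace}
\|\cT_t\Psi\|_{H^m_\e}+\|\cT_t\Psi\|_{L^\infty}\lesssim\|\Psi\|_X .
\end{equation}
The chain rule gives $(i\partial_t-H^\e)\cT_t=\cT_t(i\partial_t-\cA)$, where
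\[
\cA:=\e^{-2}\big(H_\Gamma(k_0+\e D_x)-E_n(k_0)-\e\,\omega\cdot D_x\big).
\]
Put $U^\e(t,x):=U(x+\omega t/\e)$. If $\Psi$ is continuous in $t$ with values in $X$ and solves
\begin{equation}\label{prof}
i\partial_t\Psi=\cA\Psi+U^\e\Psi+\kappa F(\Psi),\qquad\Psi|_{t=0}=\Psi_I:=\chi f_I+\e\eta^\e,
\end{equation}
then $\psi=\cT_t\Psi$ solves \eqref{nls}. It is the unique solution that is continuous with values in $H^m\subset L^\infty$. The operator
\[
\Lambda:=\jb{D_x}^m\big(H_\Gamma(k_0+\e D_x)+\mu\big)^{m/2}
\]
commutes with $\cA$, and $\|\Lambda\Psi\|_{L^2}\simeq\|\Psi\|_X$ by \eqref{equiv}. Therefore
\begin{equation}\label{group}
\|e^{-it\cA}\Psi\|_X\lesssim\|\Psi\|_X\quad\text{for all }t\in\R .
\end{equation}

\subsection{The asymptotic solution}
A Taylor expansion of the band around $k_0$ would leave a linear residual that does not decay in time. We therefore use the exact Bloch waves. With $k=k_0+\zeta$, define three elements of $C_c^\infty(\R^d;H^m(\T))$ by
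\begin{align*}
b_0(\zeta)&:=\theta(\zeta/r)\,\chi_n(\cdot,k),\\
b_1(\zeta)&:=-\kappa\,\theta(\zeta/r)\,\mathbb Q(k)F(\chi),\\
b_2(\zeta)&:=(H_\Gamma(k)-E_n(k))^{-1}b_1(\zeta).
\end{align*}
Write $B_j:=b_j(\e D)$. Since $\theta(\zeta/2r)=1$ on the supports of the $b_j$, we have the exact identities
\begin{equation}\label{ident}
\cA B_0=B_0P,\qquad\e^2\cA B_2=\e^2B_2P+B_1,\qquad\kappa^*b_0(0)-b_1(0)=\kappa F(\chi).
\end{equation}

\begin{proposition}\label{res}
Let $u=u(t,x)$ be of class $C^1$ in $t$ with values in $\Sch$, and bounded in $H^N$ for every $N$, uniformly in $t$ and $\e$. Put
\[
\Phi:=B_0u+\e^2B_2F(u),\qquad\mathcal R:=(i\partial_t-\cA-U^\e)\Phi-\kappa F(\Phi).
\]
Then $\|\Phi-\chi u\|_X\lesssim\e$ and $\|\Phi\|_*\lesssim\|u\|_{W^{2m,\infty}}$. With $\mathcal L:=i\partial_t-P-U^\e$, we have
\[
\|\mathcal R\|_X\lesssim\|\mathcal Lu-\kappa^*F(u)\|_{H^{2m}}+\e^2\|\mathcal LF(u)\|_{H^{2m}}+\e\|u\|^{2\sigma}_{W^{2m,\infty}}+\e\,\mathbf 1_{U\ne0}.
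\]
\end{proposition}

\begin{proof}
The first two bounds follow from Lemma~\ref{X}. By \eqref{ident} and $F(\chi u)=F(\chi)F(u)$,
\begin{align*}
\mathcal R={}&B_0\big(\mathcal Lu-\kappa^*F(u)\big)+\e^2B_2\mathcal LF(u)\\
&+[B_0,U^\e]u+\e^2[B_2,U^\e]F(u)\\
&+\big(\kappa^*B_0-B_1-\kappa F(\chi)\big)F(u)+\kappa\big(F(\chi u)-F(\Phi)\big).
\end{align*}
Lemma~\ref{X}(c) bounds the first two lines. The first term of the last line has norm $\lesssim\e\|F(u)\|_{H^{2m+1}}\lesssim\e\|u\|_{L^\infty}^{2\sigma}$, by Lemma~\ref{X}(c), \eqref{ident} and \eqref{moser}. The second has norm $\lesssim\e\|u\|_{W^{2m,\infty}}^{2\sigma}$, by \eqref{Fdiff}.
\end{proof}

\subsection{Consistency for all times}
Let Assumption~\ref{asss} hold. We take for $u$ the \emph{corrected envelope}
\begin{equation}\label{fe}
f^\e(t):=e^{-itR}f(t)=e^{-itP}g(t).
\end{equation}
By Lemmas~\ref{disp} and~\ref{lemf}, for every $N$,
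\begin{equation}\label{fb}
\|f\|_{H^N}+\|f^\e\|_{H^N}\lesssim1,\qquad\|f\|_{W^{N,\infty}}+\|f^\e\|_{W^{N,\infty}}\lesssim\jb t^{-d/2}.
\end{equation}
Moreover $(i\partial_t-P)f^\e-\kappa^*F(f^\e)=\kappa^*G$, where
\[
G:=e^{-itR}F(f)-F(f^\e).
\]

\begin{lemma}\label{lemG}
We have $\int_\R\|G(t)\|_{H^{2m}}\,dt\lesssim\e$.
\end{lemma}

\begin{proof}
By \eqref{Rb}, $\|(e^{-itR}-1)u\|_{H^N}\lesssim\min(1,\e|t|)\|u\|_{H^{N+3}}$. Apply this to $u=F(f)$ and to $u=f$. With \eqref{fb} and Leibniz' rule we obtain, for every $N$,
\begin{equation}\label{G1}
\|G\|_{H^N}\lesssim\min(1,\e|t|)\jb t^{-d\sigma}.
\end{equation}
This settles the regions $|t|\le1$ and $|t|\ge1/\e$. In between it would lose a logarithm if $d\sigma=2$, so we exploit gauge invariance.

Let $1\le|t|\le1/\e$. We use the standard factorization $e^{-itL}=e^{i\phi}\mathcal De^{i\phi}$, cf.\ \cite{HaNa}. Here $\phi$ is as in the proof of Lemma~\ref{lemf}, and $\mathcal Dh(x)=c_t\hat h((tM^*)^{-1}x)$, with a constant $c_t$ for which $\mathcal D$ is unitary. The real function $\vartheta(x):=tR_\e((tM^*)^{-1}x)$ satisfies $e^{-i\vartheta}\mathcal D=\mathcal De^{-itR}$. Hence
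\[
(e^{-itR}-e^{-i\vartheta})e^{-itL}h=e^{i\phi}\mathcal D\,[e^{i\phi}-1,\,e^{-itR}-1]h .
\]
In the present range of $t$, the operators $|t|(e^{i\phi}-1)$ and $(\e|t|)^{-1}(e^{-itR}-1)$ are equicontinuous on $\Sch$. Indeed, every derivative of their multipliers has a uniform polynomial bound, cf.\ \eqref{Rb}. Consequently
\[
\|(e^{-itR}-e^{-i\vartheta})e^{-itL}h\|_{L^2}\lesssim\e ,
\]
uniformly for $h$ in bounded subsets of $\Sch$. By Lemma~\ref{lemf} we may take $h=g(t)$ and $h=|t|^{d\sigma}e^{itL}F(f(t))$. Since
\[
G=(e^{-itR}-e^{-i\vartheta})F(f)+F(e^{-i\vartheta}f)-F(e^{-itR}f),
\]
the $L^\infty$ bounds in \eqref{fb} give $\|G\|_{L^2}\lesssim\e|t|^{-d\sigma}$. Interpolating with \eqref{G1} for $N=4m$ yields $\|G\|_{H^{2m}}\lesssim\e|t|^{1/2-d\sigma}$. The integral of this over $|t|\ge1$ is $\cO(\e)$.
\end{proof}

By \eqref{Rb}, \eqref{fb} and the equation for $f^\e$, the derivative $\partial_tf^\e$ is bounded in every $H^N$. Hence $\|(i\partial_t-P)F(f^\e)\|_{H^{2m}}\lesssim\jb t^{-d\sigma}$. Proposition~\ref{res} with $u=f^\e$ now gives
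\begin{equation}\label{cons}
\sup_{t\in\R}\|\Phi-\chi f^\e\|_X+\int_\R\|\mathcal R\|_X\,dt\lesssim\e,\qquad\int_\R\|\Phi\|_*^{2\sigma}\,dt\lesssim1 .
\end{equation}

\section{Nonlinear stability of the asymptotic solution}\label{sstab}

We give the proofs for $t\ge0$. Negative times are treated in the same way.

\subsection{Stability up to times of order $\e^{-2\sigma}$}

\begin{lemma}\label{stab}
Let $I\ni0$ be an interval on which the propagator of $\cA+U^\e$ is bounded by $C_0$ on $X$. Let $\Phi$, $\mathcal R$ be as in Proposition~\ref{res}, and assume
\[
\int_I\|\Phi\|_*^{2\sigma}dt\le C_0,\qquad\|\Psi_I-\Phi(0)\|_X+\int_I\|\mathcal R\|_X\,dt\le C_0\e .
\]
Then there are $c,C>0$, independent of $\e$ and $I$, such that the solution of \eqref{prof} exists for $t\in I$, $|t|\le c\,\e^{-2\sigma}$, and satisfies $\|\Psi-\Phi\|_X\le C\e$ there.
\end{lemma}

\begin{proof}
Since $X$ is an algebra, \eqref{prof} has a local solution, which continues as long as it is bounded in $X$. For $W:=\Psi-\Phi$, Duhamel's formula, \eqref{Fdiff} and Lemma~\ref{X}(a) give
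\[
\|W(t)\|_X\lesssim\e+\int_0^t\big(\|\Phi\|_*^{2\sigma}+\|W\|_X^{2\sigma}\big)\|W\|_X\,ds .
\]
As long as $\int_0^t\|W\|_X^{2\sigma}ds\le1$, Gronwall's lemma yields $\|W(t)\|_X\le C\e$. The integral is then at most $t(C\e)^{2\sigma}$. A continuity argument gives the claim with $c=\frac12C^{-2\sigma}$.
\end{proof}

With $f^\e$ from \eqref{fe}, define the explicit approximation
\[
v^\e(t):=\cT_t(\chi f^\e(t)).
\]
This is \eqref{v0} with $f$ replaced by $f^\e$.

\begin{theorem}\label{long}
Let Assumptions~\ref{assd} and~\ref{asss} hold. There is $c>0$ such that $\psi$ exists in $H^m$ for $|t|\le T_\e:=c\,\e^{-2\sigma}$, and
\[
\sup_{|t|\le T_\e}\big(\|\psi(t)-v^\e(t)\|_{H^m_\e}+\|\psi(t)-v^\e(t)\|_{L^\infty}\big)\lesssim\e .
\]
\end{theorem}

\begin{proof}
By \eqref{group} and \eqref{cons}, Lemma~\ref{stab} applies with $I=\R$. The estimate follows from \eqref{cons} and \eqref{trace}.
\end{proof}

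\subsection{Stability for all times}
Let $p:=2\sigma+2$ and $K:=\e^2H^\e+\mu$. The quadratic form of $K$ satisfies
\[
Q(u):=\frac{\e^2}2\|\nabla u\|_{L^2}^2+\int\big(V_\Gamma(x/\e)+\mu\big)|u|^2dx\simeq\|u\|^2_{H^1_\e},
\]
and it is conserved by $e^{-itH^\e}$. The functional
\[
\mathcal E(u):=Q(u)+\frac{\kappa\,\e^2}{\sigma+1}\|u\|_{L^p}^p
\]
is a linear combination of the mass and the energy of \eqref{nls}.

If $(d-2)\sigma<2$, equation \eqref{nls} is locally well posed in $H^1$. In this case $\mathcal E$ is conserved, and the solution continues as long as its $H^1$ norm is bounded \cite[Chapter 4]{Caz}. For general powers we use weak solutions.

\begin{definition}\label{weak}
Let $\kappa=1$. A \emph{finite energy continuation} of the solution in Theorem~\ref{long} is a weakly continuous extension $\psi:\R\to H^1\cap L^p$ that solves \eqref{nls} in the sense of distributions and satisfies $\mathcal E(\psi(t))\le\mathcal E(\psi(\pm T_\e))$ for $\pm t\ge T_\e$.
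\end{definition}

Such continuations exist by the classical truncation and compactness argument \cite[Section 9.4]{Caz}, which is unaffected by a bounded potential. We do not need them to be unique.

\begin{theorem}\label{global}
Let Assumptions~\ref{assd} and~\ref{asss} hold. In the situations \textup{(ii)}, \textup{(iii)} and \textup{(iv)} of Theorem~\ref{main}, and for $\e$ small enough, $\psi$ is defined for all times and
\[
\sup_{t\in\R}\|\psi(t)-v^\e(t)\|_{H^1_\e}\lesssim\e .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: A linear reference wave.} For $t\ge T_\e$ we compare $\psi$ with
\[
v(t):=\cT_tB_0e^{-itP}f_+ .
\]
By \eqref{ident}, $v$ solves $i\partial_tv=H^\e v$ exactly. The function $Kv$ has the same form, with $b_0(\zeta)$ replaced by $(E_n(k_0+\zeta)+\mu)b_0(\zeta)$. Both are smooth in $t$ with values in $H^2\cap L^\infty$. Lemmas~\ref{disp} and~\ref{X} give
\begin{equation}\label{vb}
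\|v\|_{H^1_\e}\lesssim1,\qquad\|v\|_{L^\infty}+\|Kv\|_{L^\infty}\lesssim t^{-d/2}.
\end{equation}
By \eqref{tail}, \eqref{fe} and Lemma~\ref{X}(c),
\[
\|v(t)-v^\e(t)\|_{H^1_\e}\lesssim\e+t^{1-d\sigma}\lesssim\e\quad\text{for }t\ge T_\e .
\]
It therefore suffices to show that $w:=\psi-v$ is $\cO(\e)$ in $H^1_\e$ for $t\ge T_\e$. By Theorem~\ref{long} this holds at $t=T_\e$, and $\psi(T_\e)$ is bounded in $L^2\cap L^\infty$.

\emph{Step 2: The relative energy for $d\ge3$.} Put
\[
Y(t):=Q(w)+\frac{\kappa\,\e^2}{\sigma+1}\|\psi\|_{L^p}^p=\mathcal E(\psi)-2\operatorname{Re}\langle\psi,Kv\rangle+Q(v).
\]
Then $Y(T_\e)\lesssim\e^2$, and $Q(v)$ is constant. Since $\partial_t\psi$ is locally bounded with values in $H^{-1}+L^{p'}$, we may test the equation against the linear solution $Kv$. This gives
\[
\frac d{dt}\langle\psi,Kv\rangle=-i\kappa\langle F(\psi),Kv\rangle .
\]
As $\mathcal E(\psi(t))\le\mathcal E(\psi(T_\e))$, we deduce from \eqref{vb} that
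\begin{equation}\label{Y}
Y(t)\le C\e^2+C\int_{T_\e}^ts^{-d/2}\big(\|v\|_{L^{p-1}}^{p-1}+\|w\|_{L^{p-1}}^{p-1}\big)\,ds .
\end{equation}
By \eqref{vb}, the term with $v$ contributes $\lesssim\int_{T_\e}^\infty s^{-d\sigma}ds\lesssim\e^2$. For the term with $w$, distinguish whether $|w|\le\e^{-1/\sigma}$ or not. This gives the pointwise bound
\[
|w|^{2\sigma+1}\le\e^{1/\sigma-2}\big(|w|^2+\e^2|w|^p\big).
\]
Thus, with $N(t):=Q(w)+\e^2\|w\|_{L^p}^p$,
\begin{equation}\label{YN}
Y(t)\le C\e^2+C\e^{1/\sigma-2}\int_{T_\e}^ts^{-d/2}N(s)\,ds .
\end{equation}
The large factor is compensated by the length of the first stage. Indeed, since $d\ge3$ and $\sigma+1/\sigma\ge2$,
\begin{equation}\label{match}
\e^{1/\sigma-2}\int_{T_\e}^\infty s^{-d/2}ds\lesssim\e^{\,1/\sigma-2+\sigma(d-2)}\le1 .
\end{equation}
Suppose that, on an interval $[T_\e,T]$,
\begin{equation}\label{coer}
N\le C'(Y+C'\e^2),
\end{equation}
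with $C'$ independent of $\e$ and $T$. The function $N$ is locally bounded. Hence \eqref{YN}, \eqref{match} and Gronwall's lemma give $N\lesssim\e^2$ on $[T_\e,T]$, uniformly in $T$.

\emph{Step 3: Cases \textup{(ii)} and \textup{(iii)}.} By \eqref{vb}, $\|v\|_{L^p}\lesssim1$. If $\kappa=1$, then $\|w\|_{L^p}^p\lesssim\|\psi\|_{L^p}^p+1$, so \eqref{coer} holds for all $t\ge T_\e$. This proves (iii), and also (ii) for $\kappa=1$.

Let $d=3$, $\sigma=1$ and $\kappa=-1$. The Gagliardo--Nirenberg inequality gives
\[
\e^2\|w\|_{L^4}^4\lesssim\e^2\|w\|_{L^2}\|\nabla w\|_{L^2}^3\lesssim\e^{-1}Q(w)^2 .
\]
As long as $Q(w)\le\e^{3/2}$, we thus have $\e^2\|\psi\|_{L^4}^4\lesssim\e^2+\e^{1/2}Q(w)$, and \eqref{coer} holds for small $\e$. Step 2 then improves the bound to $Q(w)\lesssim\e^2$. Since $\psi$ is continuous in $H^1$, this bound persists on the whole interval of existence, and the solution is global.

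\emph{Step 4: Case \textup{(iv)}.} For $d=1$ and smooth $V_\Gamma$, the Strichartz estimates of Cuccagna and Visciglia \cite{CuVi} give
\[
\big\|e^{-it(-\frac12\partial_y^2+V_\Gamma)}u\big\|_{L^6(\R;L^\infty)}\lesssim\|u\|_{H^1}.
\]
For constant $V_\Gamma$ this is classical. By scaling,
\[
\|e^{-itH^\e}u\|_{L^6(\R;L^\infty)}\lesssim\e^{-1/6}\|u\|_{H^1_\e}.
\]
Put
\[
S(t):=\|w\|_{L^\infty([T_\e,t];H^1_\e)}+\e^{1/6}\|w\|_{L^6([T_\e,t];L^\infty)} .
\]
We have $i\partial_tw=H^\e w+\kappa F(\psi)$, as well as
\[
\|F(\psi)\|_{H^1_\e}\lesssim\|\psi\|_{L^\infty}^{2\sigma}\|\psi\|_{H^1_\e},\qquad\|w\|_{L^\infty}\lesssim\e^{-1/2}\|w\|_{H^1_\e}.
\]
Duhamel's formula, Minkowski's inequality and \eqref{vb} therefore yield
\[
S\lesssim\e+(1+S)\big(T_\e^{1-\sigma}+\e^{-1}S^6(\e^{-1/2}S)^{2\sigma-6}\big).
\]
As long as $S\le\e^{1/2}$, the right hand side is $\cO(\e)$. By continuity, the solution is global and $S\lesssim\e$ for all $t\ge T_\e$.
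\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\|\eta^\e\|_X\lesssim\|\eta^\e\|_{H^{2m}(\R^d\times\T)}$, Assumption~\ref{assd} holds. We have $e^{-itH^\e}\cT_0=\cT_te^{-it\cA}$, and $e^{-it\cA}B_0g=B_0f^\e$ by \eqref{ident}. Hence
\[
v^\e(t)-e^{-itH^\e}\cW^\e g(t)=\cT_t\Big((\chi f^\e-B_0f^\e)+e^{-it\cA}(B_0g-\chi g)\Big).
\]
By Lemma~\ref{X}(c), \eqref{trace} and \eqref{group}, this is $\cO(\e)$ in $H^m_\e$ for all $t\in\R$. Theorems~\ref{long} and~\ref{global} conclude the proof.
\end{proof}

\subsection{The range of validity of the classical formula}

\begin{corollary}\label{sharp}
Let the assumptions of Theorem~\ref{main} hold with $f_I\ne0$. Let $j\ge3$ be the smallest order larger than two at which $E_n$ has a nonzero derivative at $k_0$, assuming there is one. For all times covered by Theorem~\ref{main},
\[
\|\psi(t)-v_0^\e(t)\|_{L^2}\lesssim\e+\e^{j-2}|t| .
\]
For any family $t_\e$ of such times, as $\e\to0$,
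\[
\|\psi(t_\e)-v_0^\e(t_\e)\|_{L^2}\to0\quad\text{if and only if}\quad\e^{j-2}t_\e\to0 .
\]
\end{corollary}

\begin{proof}
Expand $\chi_n(\cdot,k)$ in a Fourier series. The sets $\gamma+\operatorname{supp}b_0$, $\gamma\in\Gamma^*$, are disjoint, and $\chi_n(\cdot,k)$ is normalized. Plancherel's theorem thus gives
\[
\|\cT_tB_0u\|_{L^2}=\|\theta(\e D/r)u\|_{L^2}.
\]
Hence $\|\cT_t(\chi u)\|_{L^2}=\|u\|_{L^2}+\cO(\e\|u\|_{H^{2m+1}})$. Taking $u=f^\e-f$ and using Theorems~\ref{long} and~\ref{global}, we find
\begin{equation}\label{exact}
\|\psi(t)-v_0^\e(t)\|_{L^2}=\big\|(e^{-itR_\e(\xi)}-1)\hat g(t,\xi)\big\|_{L^2}+\cO(\e).
\end{equation}
Since $|R_\e(\xi)|\lesssim\e^{j-2}|\xi|^j$, the upper bound follows.

Conversely, suppose that $\e^{j-2}t_\e\to\tau\in\,]0,\infty]$ along a subsequence. Then $t_\e\to\infty$, so $g(t_\e)\to f_+$, and $\|f_+\|_{L^2}=\|f_I\|_{L^2}>0$. Moreover $\e^{2-j}R_\e\to q$ in $C^2_{\rm loc}$, where $q\ne0$ is the homogeneous Taylor term of degree $j$ of $E_n$ at $k_0$.

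If $\tau<\infty$, then \eqref{exact} tends to $\|(e^{-i\tau q}-1)\hat f_+\|_{L^2}$. This is positive, because the level sets of $q$ have measure zero. If $\tau=\infty$, approximate $|\hat f_+|^2$ in $L^1$ by test functions supported off the null set $\{\nabla q=0\}$. One integration by parts shows that $\int e^{-it_\e R_\e}|\hat f_+|^2d\xi\to0$. Hence \eqref{exact} tends to $\sqrt2\,\|f_I\|_{L^2}$.
\end{proof}

\subsection{External potentials}\label{sext}
We finally drop Assumption~\ref{asss}, so that $d$, $\sigma$ and $M^*$ are arbitrary. In the presence of $U$, the homogenized NLS reads
\begin{equation}\label{effU}
i\partial_tf=Lf+U\Big(x+\frac{\omega t}\e\Big)f+\kappa^*|f|^{2\sigma}f,\qquad f|_{t=0}=f_I .
\end{equation}

\begin{theorem}\label{ext}
Let $U$ be smooth and real, with $\partial^\alpha U\in L^\infty$ for $|\alpha|\ge1$, and let Assumption~\ref{assd} hold. Suppose that the solution of \eqref{effU} exists on $[-T,T]$ and is bounded on $[-T,T]\times\R^d$, uniformly for small $\e$. Define $v_0^\e$ by \eqref{v0} with this $f$. Then, for small $\e$, the solution of \eqref{nls} exists on $[-T,T]$ and
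\[
\sup_{|t|\le T}\big(\|\psi(t)-v_0^\e(t)\|_{H^m_\e}+\|\psi(t)-v_0^\e(t)\|_{L^\infty}\big)\lesssim\e .
\]
\end{theorem}

The hypothesis on $f$ always holds for small $T$. If $\omega=0$ or $U=0$, it holds for every $T$ below the existence time of $f$.

\begin{proof}
The commutators of $U^\e$ with derivatives have uniformly bounded coefficients. By \eqref{moser} and Gronwall's lemma, $f$ is therefore bounded in every $H^N$, uniformly in $\e$. So is $f_1:=(i\partial_t-U^\e)f=Lf+\kappa^*F(f)$. By gauge invariance,
\[
(i\partial_t-U^\e)F(f)=(\sigma+1)|f|^{2\sigma}f_1-\sigma|f|^{2\sigma-2}f^2\bar f_1 .
\]
Hence $\mathcal LF(f)$ is bounded in $H^{2m}$. Also $\mathcal Lf-\kappa^*F(f)=-Rf=\cO(\e)$ in $H^{2m}$. Proposition~\ref{res} with $u=f$ thus gives $\|\mathcal R\|_X\lesssim\e$ and $\|\Phi\|_*\lesssim1$.

It remains to bound the linear propagator. Since $m$ is even and $V_\Gamma\in W^{m-2,\infty}$, we can write
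\[
\Lambda=\sum_{|\alpha|,|\beta|\le m}a_{\alpha\beta}(y)\,\partial_x^\alpha Z^\beta
\]
with bounded coefficients. Every term of $[\Lambda,U^\e]$ contains at least one derivative of $U$, so $\|[\Lambda,U^\e]\Psi\|_{L^2}\lesssim\|\Psi\|_X$. The $L^2$ energy estimate for $\Lambda\Psi$ then bounds the propagator of $\cA+U^\e$ on $X$ by $Ce^{CT}$. For unbounded $U$, apply this first to $\theta(x/\lambda)U(x)$, whose derivatives of positive order are bounded uniformly in $\lambda\geq1$, and let $\lambda\to\infty$. Lemma~\ref{stab} and \eqref{trace} now give the result.
\end{proof}

\begin{remark}
For $\omega\ne0$, the potential in \eqref{effU} has to be evaluated at $x+\omega t/\e$, and not at $x$ as in the arXiv version of \cite{Sp}. The difference matters. If $U$ has compact support and $f^0$ solves \eqref{eff}, then $\int_{-T}^T\|U^\e f^0\|_{H^N}dt=\cO(\e)$. Hence $f=f^0+\cO(\e)$, and the limiting dynamics does not depend on $U$ at all.
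\end{remark}

\end{document}
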